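\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage[margin=1.08in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{bedfordquestion}{Bedford's question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\Capa}{\operatorname{cap}}
\newcommand{\cM}{\mathcal M}
\newcommand{\Cup}{\mathcal C^{\uparrow}}
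\newcommand{\ddc}{dd^c}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Removal of mass and cluster sets]
{Removal of Monge--Amp\`ere Mass and Cluster Sets on Arbitrary Bounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be a bounded plurisubharmonic function on an arbitrary bounded
domain $\Omega\subset\C^n$ ($n\geq2$). We prove that every nonnegative Radon
measure is the vague limit of $(dd^cu_j)^n$ for some bounded plurisubharmonic
functions $u_j\leq\varphi$ tending to $\varphi$ in every $L^p(\Omega)$,
$p<\infty$. The cluster sets of such measure sequences are exactly the vaguely
closed sets. This removes all the additional hypotheses from a theorem of Qin,
and answers Bedford's question on bounded domains when no common bound is
imposed. We also show that bounded maximal plurisubharmonic functions are dense
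among the bounded ones, without pseudoconvexity, and we determine when the
approximants can be smooth. With locally bounded approximants, the
classification holds on every domain. For bounded approximants we construct an
unbounded domain on which mass cannot be created at one limit function and
cannot be removed at another.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

The complex Monge--Amp\`ere operator is continuous along monotone, locally
uniformly bounded sequences of plurisubharmonic (psh) functions \cite{BT}.
Cegrell \cite{Cegrell} and Lelong \cite{Lelong} discovered that in dimension
at least two it is discontinuous for the $L^1_{\loc}$ topology. Bedford asked
how far this discontinuity goes.

Throughout, $n\geq2$, $\ddc=\frac{i}{2\pi}\partial\bar\partial$, and
$\MA(u)=(\ddc u)^n$.

\begin{bedfordquestion}[see {\cite[Question~2]{DGZ}}]
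Given bounded psh functions $\varphi_j$ and $\varphi$ on a domain
$\Omega\subset\C^n$ with $\varphi_j\to\varphi$ in $L^1_{\loc}(\Omega)$,
describe the cluster points of the measures $\MA(\varphi_j)$.
\end{bedfordquestion}

We adopt the formulation of Qin \cite{Qin}. The bound on $\varphi_j$ may depend
on $j$. The set $\cM_+(\Omega)$ of nonnegative Radon measures carries the vague
topology, defined by the test functions in $C_c(\Omega)$; it is separable and
metrizable. The \emph{cluster set} of a sequence is the set of all its
subsequential limits. We write $\mathscr R_b(\Omega,\varphi)$ for the set of
all limits of $\MA(u_j)$, where $u_j$ is a sequence of bounded psh functions
tending to $\varphi$ in $L^1_{\loc}(\Omega)$. Finally, we put
\[
 L^*(\Omega)=\bigcap_{1\leq p<\infty}L^p(\Omega),
\]
with the metrizable topology of convergence in every $L^p(\Omega)$.

Our first theorem gives the classification on every bounded domain.

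\begin{maintheorem}\label{thm:classification}
Let $\Omega\subset\C^n$ be a bounded domain and let
$\varphi\in\PSH(\Omega)\cap L^\infty(\Omega)$. Consider sequences
\begin{equation}\label{eq:admissible}
 u_j\in\PSH(\Omega)\cap L^\infty(\Omega),\qquad u_j\leq\varphi,\qquad
 u_j\to\varphi\ \text{ in }L^*(\Omega).
\end{equation}
\begin{enumerate}
 \item For every $\nu\in\cM_+(\Omega)$ there is such a sequence with
 $\MA(u_j)\to\nu$. In particular,
 $\mathscr R_b(\Omega,\varphi)=\cM_+(\Omega)$.
 \item A set $F\subset\cM_+(\Omega)$, possibly empty, is the cluster set of
 $\MA(u_j)$ for such a sequence if and only if $F$ is closed.
\end{enumerate}
If $\varphi$ is continuous, the $u_j$ can be taken smooth. In general,
\textup{(1)} and \textup{(2)} hold with smooth bounded psh functions
$u_j\to\varphi$ in $L^1_{\loc}(\Omega)$ in place of \eqref{eq:admissible} if
and only if $\varphi$ is an $L^1_{\loc}$ limit of bounded continuous psh
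functions.
\end{maintheorem}

The closest earlier result is due to Qin \cite{Qin}. He obtained the
classification, with $L^1_{\loc}$ convergence, when $\varphi$ is maximal, and
when $\Omega$ is hyperconvex, pseudoconvex and Runge, or the complement of a
closed pluripolar set in a bounded hyperconvex domain. On a general bounded
domain he realized all measures $\nu\geq\MA(\varphi)$, and reduced the
classification to the statement $0\in\mathscr R_b(\Omega,\varphi)$. He asked
whether this statement holds on every bounded pseudoconvex domain
\cite[Question~7.3]{Qin}. Theorem~\ref{thm:classification} answers yes, and
shows that pseudoconvexity is not needed. Its last condition is a real
restriction: it fails on a bounded pseudoconvex domain in
Example~\ref{ex:smooth}.

The analytic core of the paper is the following theorem. It removes the mass of
$\varphi$ from a given compact set without creating mass anywhere else.

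\begin{maintheorem}\label{thm:removal}
Let $\Omega$ and $\varphi$ be as in Theorem~\ref{thm:classification}. There are
bounded psh functions $v_j\leq\varphi$, converging to $\varphi$ in
$L^*(\Omega)$, such that
\[
 \MA(v_j)\leq\MA(\varphi)\quad\text{for all }j,\qquad
 \MA(v_j)(K)\to0\quad\text{for every compact }K\subset\Omega.
\]
\end{maintheorem}

Recall that a locally bounded psh function $u$ is maximal exactly when
$\MA(u)=0$. Lelong \cite{Lelong} proved that, on a pseudoconvex domain, every
locally bounded psh function is an $L^1_{\loc}$ limit of continuous maximal
ones; these may be unbounded. The inequality in Theorem~\ref{thm:removal} leads
to a counterpart in which the approximants are bounded and the bounded domain
is arbitrary.

\begin{maintheorem}\label{thm:maximal}
On a bounded domain $\Omega\subset\C^n$, every bounded psh function is the limit
in $L^*(\Omega)$ of bounded psh functions that are maximal on all of $\Omega$.
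\end{maintheorem}

The geometric cases in \cite{Qin} rest on Lelong's theorem. We use neither that
theorem nor the $\bar\partial$-equation. We first concentrate nearly all the
mass of $\varphi$ at finitely many logarithmic poles. We then remove the poles
with the polynomial maps
\[
 \Phi_t(\zeta)=\bigl(\zeta_1^{k+1},\ \zeta_1\zeta_2^k-t,\
 \zeta_1\zeta_3^k,\ldots,\zeta_1\zeta_n^k\bigr).
\]
For $t\neq0$ the map $\Phi_t$ has no zero, so $\frac1k\log|\Phi_t|^2$ is smooth
and maximal on $\C^n$. At $t=0$ this function equals
$\log|\zeta|^2+\frac1k\log|\zeta_1|^2$ up to a bounded term. Taking an envelope
below it deletes the mass at the pole, at the price of a term of size $1/k$
along a hyperplane. That term is bounded above on every bounded domain, which
is why the shape of the boundary plays no role.

Our last theorem concerns unbounded domains.

\begin{maintheorem}\label{thm:general}
\leavevmode
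\begin{enumerate}
 \item Let $\Omega\subset\C^n$ be any domain and let $\varphi\not\equiv-\infty$
 be psh on $\Omega$. Conclusions \textup{(1)} and \textup{(2)} of
 Theorem~\ref{thm:classification}, concerning limits and cluster sets, hold for
 locally bounded psh functions $u_j\to\varphi$ in $L^1_{\loc}(\Omega)$.
 \item The $u_j$ can be taken bounded if $\varphi$ is bounded and every compact
 $K\subset\Omega$ admits a bounded psh function $h$ on $\Omega$ such that $h<0$
 on $K$ and $\{h<1\}$ is bounded in $\C^n$.
 \item There are an unbounded domain $\Omega\subset\C^n$ and a bounded psh
 function $\varphi$ on it with
 \[
 \mathscr R_b(\Omega,0)=\{0\},\qquad 0\notin\mathscr R_b(\Omega,\varphi).
 \]
\end{enumerate}
\end{maintheorem}

For locally bounded $\varphi$ on a pseudoconvex domain, the realization of
limits in part (1) is in \cite[Section~6]{Qin}. Part (2) contains the case of
condition (V) treated there. It was also noted there that
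Theorem~\ref{thm:classification} fails on $\C\times\D^{n-1}$, where every
bounded psh function is maximal. Part (3) shows more:
Theorems~\ref{thm:removal} and~\ref{thm:maximal} also fail on some unbounded
domains, and the answer to Bedford's question can then depend on $\varphi$.
We do not describe $\mathscr R_b(\Omega,\varphi)$ for every unbounded domain.

Section~\ref{sec:envelopes} collects the tools we need.
Section~\ref{sec:concentration} concentrates the mass, and
Section~\ref{sec:removal} removes it, proving Theorem~\ref{thm:removal}.
Theorems~\ref{thm:classification} and~\ref{thm:maximal} are deduced in
Section~\ref{sec:classification}, and Theorem~\ref{thm:general} in
Section~\ref{sec:general}. Section~\ref{sec:questions} states what remains open.
The proofs do not depend on the theorems of \cite{Qin}.

\section{Envelopes and comparison}\label{sec:envelopes}

Write $\B$ for the unit ball, $z=(z_1,z')$, and $\beta=\ddc|z|^2$, so that
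$\int_{B(0,r)}\beta^n=r^{2n}$. From here to the end of
Section~\ref{sec:classification}, $\Omega$ is a bounded domain. After a dilation
we assume that $\Omega\subset B(0,1/2)$. Then $\Omega$ has volume less than one,
and $|z-p|<1$ for $z,p\in\Omega$.

\subsection{Standard facts}
The following results can be found in \cite{BT}, \cite[Chapter~III]{Demailly}
and \cite[Chapters~3--5]{GZ}. Convergence in capacity in (F1) is due to Xing
\cite{Xing}. In (F1)--(F3) all functions are psh and locally bounded.

\begin{enumerate}
\item[(F1)] Let $(u_j)$ be locally uniformly bounded. If $u_j$ decreases to $u$,
increases to $u$ almost everywhere, or tends to $u$ in capacity, then
$\MA(u_j)\to\MA(u)$. If $u_j\downarrow u$ and $v_j\downarrow v$, then
$v_j\MA(u_j)\to v\MA(u)$.

\item[(F2)] If $u\leq v$, then $\one_{\{u=v\}}\MA(u)\leq\one_{\{u=v\}}\MA(v)$.

\item[(F3)] The \emph{balayage} of $v$ on a relatively compact ball $B$ is a psh
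function $\tilde v\geq v$ that equals $v$ off $B$ and satisfies
$\MA(\tilde v)=0$ and $\tilde v\leq\sup_{\overline B}v$ on $B$. It is monotone
in $v$, and continuous if $v$ is.

\item[(F4)] Let $\Capa$ be the Bedford--Taylor capacity relative to $\B$. A psh
function on $\Omega$ has a continuous restriction to the complement of an open
set $E\subset\Omega$ of arbitrarily small capacity. The relative extremal
function $\psi\in\PSH(\B)$ of such a set satisfies $-1\leq\psi\leq0$, $\psi=-1$
on $E$, and $\Capa\{\psi<-s\}\leq s^{-n}\Capa(E)$ for $s>0$.

\item[(F5)] If a psh function $u$ is locally bounded off a finite set, then
$\MA(u)=\ddc(u(\ddc u)^{n-1})$ is a nonnegative Radon measure and is the limit
of $\MA(\max\{u,-N\})$ as $N\to\infty$. Two such functions whose difference is
bounded near a point have the same mass at that point. For $a,b,c>0$,
\[
 \MA(c\log|z|^2)=c^n\delta_0,\qquad
 \MA\bigl(\max\{a\log|z_1|^2,b\log|z'|^2\}\bigr)=ab^{n-1}\delta_0.
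\]
If two such functions $u,v$ agree off a compact set $L$, and $\chi$ is a smooth
compactly supported function equal to one near $L$, then
$\int\chi\MA(u)=\int\chi\MA(v)$.

\item[(F6)] Let $G\subset D$ be open sets, $u\in\PSH(D)$ and $v\in\PSH(G)$. If
$\limsup_{G\ni z\to\xi}v(z)\leq u(\xi)$ for all $\xi\in D\cap\partial G$, then
the function equal to $\max\{u,v\}$ on $G$ and to $u$ on $D\setminus G$ is psh.
\end{enumerate}

\subsection{Envelopes of minima}
Let $f$ be a real upper semicontinuous function on a domain $D$, with a locally
bounded psh minorant. Put
\[
 P(f)=\sup\{v\in\PSH(D):v\leq f\}.
\]
This function is psh, because its upper semicontinuous regularization is a
competitor. By (F3),
\begin{equation}\label{eq:flat}
 \MA(P(f))=0\ \text{ on every open set where }f=\sup\nolimits_D f.
\end{equation}
If $f$ is continuous and has a continuous psh minorant $w$, we also put
\[
 P_c(f)=\bigl(\sup\{v\in\PSH(D)\cap C(D):v\leq f\}\bigr)^*.
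\]
By Choquet's lemma, $P_c(f)$ is almost everywhere the limit of an increasing
sequence of continuous psh functions between $w$ and $f$. The envelope $P_c$ is
needed only for the assertions on smooth approximants. We denote by
$\Cup(\Omega)$ the bounded psh functions that are almost everywhere increasing
limits of bounded continuous psh functions.

For $P$, the next lemma is the minimum principle for rooftop envelopes; see
\cite{Darvas,GLZ,ACLR}. We include a proof that covers arbitrary domains and
both envelopes.

\begin{lemma}[Measure of an envelope]\label{lem:envelope}
Let $u_1,\ldots,u_m,w$ be locally bounded psh functions on a domain $D$, with
$w\leq f:=\min_iu_i$. Then $v=P(f)$ satisfies
\[
 \MA(v)\leq\sum_{i=1}^m\one_{\{v=u_i\}}\MA(u_i).
\]
If all the given functions are continuous, the same is true for $v=P_c(f)$.
\end{lemma}

\begin{proof}
By (F2), it suffices to show that $\MA(v)$ is carried by $\{v=f\}$.

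Let first $f$ be any continuous obstacle. Each point of $\{v<f\}$ lies in a ball
$B$ with $\sup_{\overline B}v<\inf_{\overline B}f$. If $v=P(f)$, the balayage of
$v$ on $B$ is a competitor, so it equals $v$. If $v=P_c(f)$, take continuous
competitors increasing to $v$ almost everywhere. Their balayages on $B$ are
continuous competitors with the same limit. In both cases $\MA(v)=0$ on $B$.

For general $f=\min_iu_i$, choose continuous functions $f_j\downarrow f$. Then
$v_j=P(f_j)$ decreases to $v$, and
\[
 (f-v_j)\MA(v_j)\leq(f_j-v_j)\MA(v_j)=0.
\]
Now $f=\sum_iu_i-\max_i\sum_{l\neq i}u_l$ is a difference of locally bounded psh
functions. Hence (F1) gives $(f-v)\MA(v)\leq0$. Since $v\leq f$, the claim
follows.
\end{proof}

We also need a weak form of B\l ocki's inequality \cite{Blocki}.

\begin{lemma}[Comparison in measure]\label{lem:comparison}
Let $v,w$ be bounded psh functions on a domain $D\subset B(0,R)$, with $w\leq v$
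off a compact set $L\subset D$. For $s>0$,
\[
 \int_{\{w>v+s\}}\beta^n\leq(R^2/s)^n\,\MA(v)(L).
\]
\end{lemma}

\begin{proof}
Put $w'=w+sR^{-2}(|z|^2-R^2)$. The set $E=\{v<w'\}$ contains $\{w>v+s\}$ and is
contained in $L$. The comparison principle \cite{BT} gives
$(s/R^2)^n\int_E\beta^n\leq\MA(w')(E)\leq\MA(v)(E)$.
\end{proof}

\section{Concentration of mass at finitely many points}\label{sec:concentration}

We say that a psh function $u$ on $\Omega$ has \emph{logarithmic poles} on a
finite set $A=\{p_1,\ldots,p_m\}\subset\Omega$ if there are $c_\alpha>0$ such
that
\begin{equation}\label{eq:poles}
 u-\sum_{\alpha=1}^m c_\alpha\log|z-p_\alpha|^2
 \quad\text{is bounded on }\Omega\setminus A.
\end{equation}
By (F5), $\MA(u)$ then has mass $c_\alpha^n$ at $p_\alpha$. In this section we
approximate $\varphi$ by such functions, with almost all the mass on a given
compact set placed at the poles.

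\subsection{Smooth lower bounds for the Levi form}
Global smoothing of $\varphi$ may be impossible (Example~\ref{ex:smooth}). It is
enough, however, to bound the Levi form of an approximant from below by a smooth
form with nearly the same mass.

\begin{lemma}[Smooth lower bounds]\label{lem:minorant}
Let $\varphi\in\PSH(\Omega)\cap L^\infty(\Omega)$ and let $U\Subset\Omega$ be
open. There are uniformly bounded psh functions $\varphi_j\leq\varphi$ on
$\Omega$, and smooth strictly psh functions $\theta_j$ on $U$, such that
\begin{enumerate}
 \item $\varphi_j\to\varphi$ in capacity and in $L^*(\Omega)$;
 \item $\varphi_j-\theta_j$ is psh on $U$;
 \item $\MA(\theta_j)\to\MA(\varphi)$ on $U$.
\end{enumerate}
If $\varphi$ is continuous, the $\varphi_j$ can be taken continuous.
\end{lemma}

\begin{proof}
We may assume that $-1\leq\varphi\leq0$. Choose an open set $V$ with
$U\Subset V\Subset\Omega$, a function $\xi\in C_c^\infty(V)$ with
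$0\leq\xi\leq1$ and $\xi=1$ on $U$, and $C_0>0$ such that $\xi+C_0|z|^2$ is psh.
For small $\delta$, the standard convolutions $\varphi^\delta$ are smooth and
psh near $\overline V$. They satisfy $\varphi\leq\varphi^\delta\leq0$ and
decrease to $\varphi$ as $\delta\downarrow0$.

We first construct $g_\delta\in\PSH(\Omega)$ such that
\begin{equation}\label{eq:g}
 -C_1\leq g_\delta\leq0,\qquad g_\delta-\varphi^\delta\in\PSH(U),
\end{equation}
with $C_1>0$ independent of $\delta$. Cover $\overline U$ by finitely many balls
$B(x_i,r)$ with $B(x_i,4r)\subset V$, and put
$\lambda_i=\log(|z-x_i|/3r)/\log3$. The function equal to
$\max\{\varphi^\delta,\lambda_i\}$ on $B(x_i,4r)$ and to $\lambda_i$ elsewhere is
psh on $\C^n$. It equals $\varphi^\delta$ on $B(x_i,r)$, and it is bounded on
$\Omega$ uniformly in $\delta$. The sum of these functions, minus a constant,
satisfies \eqref{eq:g}.

Fix $0<\eta<1$. Take $E$ and $\psi$ as in (F4), with $\Capa(E)<\eta^{2n+1}$ and
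$\varphi|_{\Omega\setminus E}$ continuous. If $\varphi$ is continuous, take
$E=\varnothing$ and $\psi=0$. By Dini's theorem,
$\varphi^\delta\leq\varphi+\eta$ on $\overline V\setminus E$ for all small
$\delta$. Fix such a $\delta$. Since $\psi=-1$ on $E$, we have
\begin{equation}\label{eq:dini}
 \varphi^\delta+\psi\leq\varphi+\eta\quad\text{on }\overline V.
\end{equation}
Define
\[
 a=\max\{\varphi,\ \varphi^\delta+\psi+3\eta\xi-2\eta\}+3\eta C_0|z|^2,
 \qquad b=\max\{C_1\psi/\eta,\ g_\delta\}.
\]
By \eqref{eq:dini}, the first maximum equals $\varphi$ on
$V\setminus\supp\xi$, and we extend it by $\varphi$ outside $V$. Then $a$ and $b$
are psh on $\Omega$, and
\[
 \varphi\leq a\leq\varphi+(2+3C_0)\eta,\qquad -C_1\leq b\leq0.
\]
Moreover, $b\geq-C_1\eta$ outside $\{\psi<-\eta^2\}$, a set of capacity less
than $\eta$.

Put $\theta=\varphi^\delta+3\eta C_0|z|^2$. On $U$,
\[
 a+b-\theta=\max\{\varphi-\varphi^\delta,\ \psi+\eta\}+b.
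\]
Where $\psi\geq-\eta$, the maximum on the right equals $\psi+\eta$. Where
$\psi<-\eta$, we have $b=g_\delta$. As $b\geq g_\delta$ everywhere, it follows
that
\[
 a+b-\theta=\max\{\varphi+(g_\delta-\varphi^\delta),\ \psi+\eta+b\}
 \quad\text{on }U.
\]
This function is psh by \eqref{eq:g}.

Carry out the construction for $\eta_j\downarrow0$ and $\delta_j\downarrow0$, and
set $\varphi_j=a_j+b_j-(2+3C_0)\eta_j$. The estimates on $a$ and $b$ give
$\varphi_j\leq\varphi$, the uniform bound, and (1). We have just proved (2).
Since $\theta_j\downarrow\varphi$, (F1) gives (3). If $\varphi$ is continuous,
then $b_j=0$ and $a_j$ is continuous.
\end{proof}

\subsection{Packing by ellipsoids}
Inside a ball, $|z|^2$ can be replaced by a logarithm that matches it to first
order on the boundary. This moves the mass of the ball to its center. The same
local model is familiar from work on Seshadri constants and K\"ahler embeddings;
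compare \cite{WN}.

\begin{lemma}[Packing]\label{lem:packing}
Let $W\Subset\Omega$ be open and nonempty, let $\theta$ be smooth and strictly
psh near $\overline W$, and let $\eta>0$. There are a finite set
$A=\{p_\alpha\}\subset W$, numbers $c_\alpha>0$, and a function $h\leq0$ on
$\Omega$ with the following properties. The function $h$ vanishes off a compact
subset of $W$, is continuous off $A$, and satisfies \eqref{eq:poles}. Moreover,
$\theta+h$ is psh on $W$, and
\[
 \sum_\alpha c_\alpha^n\geq\int_W\MA(\theta)-\eta,\qquad
 \|h\|_{L^p(\Omega)}\leq C_{n,p}\,\eta\quad(1\leq p<\infty).
\]
\end{lemma}

\begin{proof}
Fix $\kappa>1$. For $x\in W$ let
\[
 q_x(z)=\kappa^{-1}\sum_{i,l}
 \frac{\partial^2\theta}{\partial z_i\partial\bar z_l}(x)\,
 (z_i-x_i)\overline{(z_l-x_l)}.
\]
For all small $c\in(0,\eta)$, the ellipsoid $Q=\{q_x\leq c\}$ lies in $W$, and
$\ddc q_x\leq\ddc\theta\leq\kappa^2\ddc q_x$ near $Q$. In particular,
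$\int_Q\MA(\theta)\leq\kappa^{2n}c^n$. These ellipsoids have bounded
eccentricity. By Vitali's covering theorem, finitely many disjoint ones
$Q_\alpha=\{q_\alpha\leq c_\alpha\}$, with centers $p_\alpha$, cover $W$ up to a
set of arbitrarily small volume. With $\kappa$ close to $1$, this gives the
bound for $\sum c_\alpha^n$.

Let $\phi(s)=\log s+1-s\leq0$. Set $h=c_\alpha\phi(q_\alpha/c_\alpha)$ on
$Q_\alpha$, and $h=0$ elsewhere. Near $Q_\alpha$, the function $q_\alpha+h$ is a
convex increasing function of $\log q_\alpha$: the exponential is replaced by its
tangent line to the left of $\log c_\alpha$. Hence
$\theta+h=(\theta-q_\alpha)+(q_\alpha+h)$ is psh there. Finally, a linear change
of variables gives
$\int_{Q_\alpha}|h|^p=C_{n,p}^p\,c_\alpha^p\operatorname{vol}(Q_\alpha)$. Summing
over $\alpha$ proves the $L^p$ bound.
\end{proof}

\begin{proposition}[Concentration]\label{prop:concentration}
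Let $\varphi\in\PSH(\Omega)\cap L^\infty(\Omega)$ and let $K\subset\Omega$ be
compact and nonempty. There are psh functions $u_j\leq\varphi$, with logarithmic
poles on finite sets $A_j$, such that
\begin{gather}
 u_j\to\varphi\ \text{ in }L^*(\Omega),\qquad
 \MA(u_j)(K\setminus A_j)\to0,\label{eq:concentration}\\
 \MA(u_j)\leq\MA(\varphi)\quad\text{on }\Omega\setminus A_j.
 \label{eq:no-new-mass}
\end{gather}
If $\varphi$ is continuous, one can require, instead of
\eqref{eq:no-new-mass}, that $u_j$ be continuous off $A_j$.
\end{proposition}

\begin{proof}
Choose open sets $K\subset W\Subset U\Subset\Omega$ with
$\MA(\varphi)(\partial W)=0$. For $W$ one can take $\{\operatorname{dist}(\cdot,K)<r\}$
for all but countably many small $r$. Take $\varphi_j,\theta_j$ from
Lemma~\ref{lem:minorant}. Apply Lemma~\ref{lem:packing} to $\theta_j$ with
$\eta=1/j$, obtaining $h_j$, $A_j=\{p_{j,\alpha}\}$ and $c_{j,\alpha}$. Then
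$w_j=\varphi_j+h_j$ is psh on $\Omega$, since on $W$ it equals
$(\varphi_j-\theta_j)+(\theta_j+h_j)$. Also $w_j\leq\varphi$ and $w_j\to\varphi$
in $L^*(\Omega)$. As $W$ is open,
\begin{equation}\label{eq:pole-mass}
 \liminf_j\sum_\alpha c_{j,\alpha}^n\geq\MA(\varphi)(W)
 =\MA(\varphi)(\overline W).
\end{equation}

We claim that \eqref{eq:concentration} holds for any psh functions $u_j$ with
$w_j\leq u_j\leq\varphi$ and $u_j-w_j$ bounded. The convergence in $L^*(\Omega)$
is clear. Put $\tilde u_j=\max\{u_j,\varphi_j\}$. Off $\overline W$ we have
$\varphi_j=w_j\leq u_j$, so $\tilde u_j=u_j$ there. Since
$\varphi_j\leq\tilde u_j\leq\varphi$, the functions $\tilde u_j$ are uniformly
bounded and tend to $\varphi$ in capacity. Let $\chi\in C_c^\infty(\Omega)$ be
nonnegative and equal to one near $\overline W$. By (F5) and (F1),
\[
 \MA(u_j)(K\setminus A_j)+\sum_\alpha c_{j,\alpha}^n
 \leq\int\chi\MA(u_j)=\int\chi\MA(\tilde u_j)
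 \longrightarrow\int\chi\MA(\varphi).
\]
Use \eqref{eq:pole-mass} and let $\chi$ decrease to $\one_{\overline W}$. This
proves the claim.

For the continuous version take $u_j=w_j$. Otherwise, choose $C_j$ so that
$w_j\leq G_{j,\alpha}:=c_{j,\alpha}\log|z-p_{j,\alpha}|^2+C_j$ for all $\alpha$.
On $\Omega\setminus A_j$ set
\[
 u_j=P\bigl(\min\{\varphi,\ \min\nolimits_\alpha G_{j,\alpha}\}\bigr).
\]
This function is bounded above, so it extends as a psh function across $A_j$. We
have $w_j\leq u_j\leq\varphi$, and $u_j-w_j$ is bounded. Since
$\MA(G_{j,\alpha})=0$ off $A_j$, Lemma~\ref{lem:envelope} gives
\eqref{eq:no-new-mass}.
\end{proof}

\section{Removal of mass}\label{sec:removal}

We now delete the mass at the poles. The envelope used for this purpose creates
no new mass. The work lies in showing that it stays close to the given function,
which we do with a barrier glued along thin slabs. Maps whose zeros disappear
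under a small perturbation are in the spirit of the classical discontinuity
examples \cite{Cegrell,Lelong}.

\begin{proposition}[Removal of logarithmic poles]\label{prop:erasure}
Let $u$ be psh on $\Omega$ with logarithmic poles on $A$. There are bounded psh
functions $v_k$ such that
\[
 v_k\leq\max\{u,-k\},\qquad v_k\to u\ \text{ in }L^*(\Omega),\qquad
 \MA(v_k)\leq\one_{\Omega\setminus A}\MA(u).
\]
If $u$ is continuous off $A$, one can take $v_k\in\Cup(\Omega)$.
\end{proposition}

\begin{proof}
Use the notation of \eqref{eq:poles}. After a unitary change of coordinates, the
first coordinates $a_\alpha$ of the points $p_\alpha$ are distinct. Fix an integer
$k\geq1$; the constants below may depend on it. Put
\[
 r_\alpha=|z_1-a_\alpha|,\qquad
 G_\alpha=c_\alpha\log|z-p_\alpha|^2,\qquad
 \ell_\alpha=\frac{c_\alpha}{k}\log r_\alpha^2.
\]
On $\Omega$ we have $k\ell_\alpha\leq G_\alpha\leq0$.

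\smallskip\noindent\emph{Step 1: the maximal functions.}
For $0\leq t\leq1$ define
\[
 \Phi_t(\zeta)=\zeta_1\,(\zeta_1^k,\zeta_2^k,\ldots,\zeta_n^k)-(0,t,0,\ldots,0),
 \qquad H_{\alpha,t}(z)=\frac{c_\alpha}{k}\log|\Phi_t(z-p_\alpha)|^2.
\]
If the first component of $\Phi_t$ vanishes, the second equals $-t$. So for $t>0$
the map $\Phi_t$ takes values in $\C^n\setminus\{0\}$, where
$\MA(\log|\cdot|^2)=0$. Hence $H_{\alpha,t}$ is smooth and psh on $\C^n$, and
\begin{equation}\label{eq:H-maximal}
 \MA(H_{\alpha,t})=0\qquad(t>0).
\end{equation}
For $|\zeta|<1$ we have $|\zeta_1|^{k+1}\leq|\Phi_t(\zeta)|\leq2$ and
$n^{-k}|\zeta|^{2k}\leq\sum_i|\zeta_i|^{2k}\leq|\zeta|^{2k}$. Thus, on $\Omega$,
\begin{gather}
 (k+1)\ell_\alpha\leq H_{\alpha,t}\leq c_\alpha\log4,\label{eq:H-bounds}\\
 G_\alpha+\ell_\alpha-c_\alpha\log n\leq H_{\alpha,0}\leq G_\alpha+\ell_\alpha.
 \label{eq:H-zero}
\end{gather}
As $t\to0$, we have $H_{\alpha,t}\to H_{\alpha,0}$ uniformly on
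$\Omega\cap\{r_\alpha\geq r\}$ for each $r>0$. By \eqref{eq:H-bounds} and dominated
convergence, the limit also holds in $L^*(\Omega)$.

Put $w_0=u+2\sum_\alpha\ell_\alpha$. By \eqref{eq:poles} and \eqref{eq:H-zero},
there is $C\geq0$ with
\begin{equation}\label{eq:C}
 w_0\leq H_{\alpha,0}+C-1\qquad\text{for every }\alpha.
\end{equation}

\smallskip\noindent\emph{Step 2: the envelope and its measure.}
By \eqref{eq:poles}, there is $C'$ such that, for all large $N$, the set
$\{u\leq-N\}$ lies in the union $Z$ of the closed balls
$Z_\alpha=\{G_\alpha\leq C'-N\}\subset\Omega$. On $Z_\alpha$, \eqref{eq:H-zero}
gives
\[
 H_{\alpha,0}\leq(1+1/k)G_\alpha\leq(1+1/k)(C'-N).
\]
Fix $N\geq k$ so large that the right side is less than $-N-C$ as well. Since
$|\Phi_t|\leq|\Phi_0|+t$, for all small $t>0$ we get
\begin{equation}\label{eq:below}
 H_{\alpha,t}+C<-N\quad\text{on }Z_\alpha,\text{ for every }\alpha.
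\end{equation}
Set
\[
 u^N=\max\{u,-N\},\qquad
 f_t=\min\{u^N,\ \min\nolimits_\alpha H_{\alpha,t}+C\},\qquad v=P(f_t).
\]
If $u$ is continuous off $A$, then $f_t$ is continuous, and we take
$v=P_c(f_t)\in\Cup(\Omega)$ instead. The obstacle $f_t$ is bounded, and hence so is
$v$. Lemma~\ref{lem:envelope} and \eqref{eq:H-maximal} give
\[
 \MA(v)\leq\one_{\{v=u^N\}}\MA(u^N).
\]
By \eqref{eq:below}, the set $\{v=u^N\}$ does not meet $Z$. On the open set
$\Omega\setminus Z$ we have $u^N=u$. Therefore
$\MA(v)\leq\one_{\Omega\setminus A}\MA(u)$.

\smallskip\noindent\emph{Step 3: the barrier.}
Choose $\sigma>0$ with $2\sigma<|a_\alpha-a_\gamma|$ for $\alpha\neq\gamma$, and
consider the disjoint slabs $S_\alpha=\Omega\cap\{r_\alpha<\sigma\}$. On $S_\alpha$
the functions $G_\gamma$ and $\ell_\gamma$ with $\gamma\neq\alpha$ are bounded. So
\eqref{eq:poles} and \eqref{eq:H-zero} show that
\begin{equation}\label{eq:gap}
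 w_0-H_{\alpha,0}-\ell_\alpha\quad\text{is bounded on }
 \Omega\cap\{0<r_\alpha<\sigma\}.
\end{equation}
By \eqref{eq:H-bounds} and \eqref{eq:gap}, we can fix $B\geq0$ so large that, for all
$\alpha$ and all $0<t\leq1$,
\begin{alignat}{2}
 H_{\alpha,t}-B&\leq f_t&&\quad\text{on }S_\alpha,\label{eq:B1}\\
 H_{\alpha,0}-B&<w_0-1&&\quad\text{where }\sigma/2\leq r_\alpha<\sigma.
 \label{eq:B2}
\end{alignat}
Since $\ell_\alpha\to-\infty$ as $r_\alpha\to0$, \eqref{eq:gap} then provides
$\tau\in(0,\sigma/2)$ with
\begin{equation}\label{eq:B3}
 H_{\alpha,0}-B>w_0+1\quad\text{where }0<r_\alpha\leq\tau.
\end{equation}
Take $t>0$ so small that \eqref{eq:below} holds and
\begin{equation}\label{eq:t}
 |H_{\alpha,t}-H_{\alpha,0}|<1\quad\text{where }r_\alpha\geq\tau/2,
 \text{ for every }\alpha.
\end{equation}
Define a function on $\Omega$ by
\[
 w=\begin{cases}
 H_{\alpha,t}-B&\text{where }r_\alpha\leq\tau,\\
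 \max\{w_0,\ H_{\alpha,t}-B\}&\text{where }\tau<r_\alpha<\sigma,\\
 w_0&\text{outside the slabs}.
 \end{cases}
\]
By \eqref{eq:B2}--\eqref{eq:t}, the maximum equals $H_{\alpha,t}-B$ for
$\tau/2\leq r_\alpha\leq\tau$, and equals $w_0$ for $\sigma/2\leq r_\alpha<\sigma$.
Hence $w$ is psh. It is continuous if $u$ is continuous off $A$.

At points where every $r_\alpha>\tau$, we have $w_0\leq f_t$ by \eqref{eq:C},
\eqref{eq:t} and $w_0\leq u$. Together with \eqref{eq:B1}, this gives $w\leq f_t$ on
$\Omega$, and thus $w\leq v$. Using \eqref{eq:B3} on the inner slabs, we conclude that
almost everywhere
\[
 u+2\sum_\alpha\ell_\alpha-\sum_\alpha|H_{\alpha,t}-H_{\alpha,0}|
 \ \leq\ v\ \leq\ \max\{u,-k\}.
\]
Decrease $t$ so that $\sum_\alpha\|H_{\alpha,t}-H_{\alpha,0}\|_{L^k(\Omega)}<1/k$, and
call the resulting envelope $v_k$. For each $p$, the norm
$\|\ell_\alpha\|_{L^p(\Omega)}$ is a constant times $1/k$. Both bounds therefore tend
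to $u$ in $L^*(\Omega)$ as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:removal}]
Fix a compact set $K\subset\Omega$ and take $u_j$ from
Proposition~\ref{prop:concentration}. Apply Proposition~\ref{prop:erasure} to $u_j$,
with $k\geq\|\varphi\|_\infty$. It gives bounded psh functions
$v\leq\max\{u_j,-k\}\leq\varphi$, arbitrarily close to $u_j$ in $L^*(\Omega)$, with
\[
 \MA(v)\leq\one_{\Omega\setminus A_j}\MA(u_j)\leq\MA(\varphi),\qquad
 \MA(v)(K)\leq\MA(u_j)(K\setminus A_j).
\]
By \eqref{eq:concentration}, we can thus make $v$ arbitrarily close to $\varphi$ and
$\MA(v)(K)$ arbitrarily small. Let $K$ run through an exhaustion of $\Omega$ and choose
a diagonal sequence.
\end{proof}

\begin{remark}[The continuous case]\label{rem:continuous}
If $\varphi$ is continuous, the continuous versions of the two propositions give
$v_j\in\Cup(\Omega)$ with $v_j\leq\varphi$, $v_j\to\varphi$ in $L^*(\Omega)$, and
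$\MA(v_j)\to0$. By (F1), the $v_j$ can be replaced by bounded continuous psh functions
with the same three properties.
\end{remark}

\section{Maximal approximation and the main classification}
\label{sec:classification}

\subsection{Density of bounded maximal functions}
A function of small total mass is close to a maximal function. The inequality in
Theorem~\ref{thm:removal} controls the total mass once $\MA(\varphi)$ has compact
support.

\begin{proof}[Proof of Theorem~\ref{thm:maximal}]
Let $\varphi$ be bounded and psh, and put $M=\sup_\Omega\varphi$. Let
$U_m\Subset\Omega$ be increasing open sets exhausting $\Omega$. The function $f_m$ equal
to $\varphi$ on $U_m$ and to $M$ elsewhere is upper semicontinuous. Its envelope
satisfies $\varphi\leq P(f_m)\leq M$ and equals $\varphi$ on $U_m$, so
$P(f_m)\to\varphi$ in $L^*(\Omega)$. By \eqref{eq:flat}, $\MA(P(f_m))$ is supported in
$\overline U_m$. We may therefore assume that $\MA(\varphi)$ has compact support.

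The functions $v_j$ of Theorem~\ref{thm:removal} then satisfy
$\eta_j:=\MA(v_j)(\Omega)\to0$. Let $g_{j,m}$ equal $M$ on $\overline U_m$ and $v_j$
elsewhere, and put $v_{j,m}=P(g_{j,m})$. These functions increase with $m$, lie between
$v_j$ and $M$, and equal $v_j$ off $\overline U_m$. By \eqref{eq:flat},
$\MA(v_{j,m})=0$ on $U_m$. Hence $\hat v_j=(\lim_mv_{j,m})^*$ is bounded and psh, and
$\MA(\hat v_j)=0$ on $\Omega$ by (F1).

Apply Lemma~\ref{lem:comparison} to $v_j$ and $v_{j,m}$, and let $m\to\infty$. This gives
\[
 \int_{\{\hat v_j>v_j+s\}}\beta^n\leq s^{-n}\eta_j\qquad(s>0).
\]
Thus $\hat v_j-v_j\to0$ in measure. Since $0\leq\hat v_j-v_j\leq M-v_j$, these
differences are bounded in every $L^p(\Omega)$. They therefore tend to zero in
$L^*(\Omega)$, and $\hat v_j\to\varphi$.
\end{proof}

\subsection{Prescribed limits and cluster sets}
That mass can be added is a theorem of Qin \cite{Qin}. We give a short version by
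envelopes. Like his construction, it uses the classical anisotropic pole recalled in
\cite[Section~1.2]{DGZ}.

\begin{lemma}[Insertion of point masses]\label{lem:atoms}
Let $b\in\PSH(\Omega)\cap L^\infty(\Omega)$, and let
$\mu=\sum_\alpha m_\alpha\delta_{p_\alpha}$ be a positive measure on a finite set
$A\subset\Omega$. Arbitrarily close to $b$ in $L^*(\Omega)$ there is a psh function
$u\leq b$, bounded off every neighborhood of $A$, with
\[
 \mu\leq\MA(u)\leq\mu+\MA(b).
\]
If $b$ is continuous, we can arrange that $\max\{u,-N\}\in\Cup(\Omega)$ for all $N$.
\end{lemma}

\begin{proof}
Write $p_\alpha=(a_\alpha,p_\alpha')$. For $\varepsilon>0$ put
\[
 \Gamma_\alpha=\max\bigl\{\varepsilon\log|z_1-a_\alpha|^2,\
 (m_\alpha/\varepsilon)^{1/(n-1)}\log|z'-p'_\alpha|^2\bigr\}\leq0.
\]
By (F5), $\MA(\Gamma_\alpha)=m_\alpha\delta_{p_\alpha}$. On $\Omega\setminus A$ let
$f=\min\{b,\ \min_\alpha\Gamma_\alpha+\sup b\}$. Let $u=P(f)$, or $u=P_c(f)$ if $b$ is
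continuous, and extend $u$ across $A$. The psh function $b+\sum_\alpha\Gamma_\alpha$ is a
minorant of $f$, so
\[
 b+\varepsilon\sum_\alpha\log|z_1-a_\alpha|^2
 \leq b+\sum_\alpha\Gamma_\alpha\leq u\leq f\leq b.
\]
Hence $u\to b$ in $L^*(\Omega)$ as $\varepsilon\to0$. Also $u-\Gamma_\alpha$ is bounded
near $p_\alpha$, so $\MA(u)$ has mass $m_\alpha$ there. Off $A$,
Lemma~\ref{lem:envelope} gives $\MA(u)\leq\MA(b)$.

In the continuous case, the continuous competitors increasing to $u$ tend to $-\infty$ at
$A$. Their maxima with $-N$ are therefore bounded, continuous and psh on $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Given $\nu$, choose positive measures $\mu_j\to\nu$ with finite support. Apply
Lemma~\ref{lem:atoms} to $\mu_j$ and the function $v_j$ of Theorem~\ref{thm:removal}. We
obtain psh functions $U_j\leq\varphi$ tending to $\varphi$ in $L^*(\Omega)$, with
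\[
 \mu_j\leq\MA(U_j)\leq\mu_j+\MA(v_j).
\]
Thus $\MA(U_j)\to\nu$. By (F5), if $N_j\geq\|\varphi\|_\infty$ grows fast enough, then
$u_j=\max\{U_j,-N_j\}$ satisfies \eqref{eq:admissible} and $\MA(u_j)\to\nu$. This proves
(1).

We deduce (2) from (1) by the diagonal argument of \cite{Qin}. A cluster set in a metric
space is closed. Conversely, let $F$ be closed and nonempty, and let $d$ be a metric for the
vague topology. Choose a sequence $\nu_j\in F$ in which each element of a countable dense
subset of $F$ occurs infinitely often. Its cluster set is $F$. By (1), there is a sequence
satisfying \eqref{eq:admissible} with $d(\MA(u_j),\nu_j)<1/j$, and $\MA(u_j)$ has cluster
set $F$. For $F=\varnothing$, fix a nonzero function $g\geq0$ in $C_c(\Omega)$, and use (1)
to choose $u_j$ with $\int g\MA(u_j)>j$.

Suppose that $\varphi$ is continuous. Starting from Remark~\ref{rem:continuous}, the proof
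of (1) gives $u_j\in\Cup(\Omega)$. By (F1), we may replace these by bounded continuous psh
functions. By Richberg's theorem \cite[Chapter~I, Theorem~5.21]{Demailly}, a continuous psh
function $u$ admits, for each $\delta>0$, a smooth psh function $\tilde u$ with
\[
 u+\delta(|z|^2-2)\leq\tilde u\leq u+\delta(|z|^2-1)\leq u.
\]
As $\delta\to0$ we have $\tilde u\to u$ uniformly, and so $\MA(\tilde u)\to\MA(u)$. Hence
the $u_j$ in (1), and then in (2), can be taken smooth.

Finally, if $\varphi$ is an $L^1_{\loc}$ limit of bounded continuous psh functions, apply
the continuous case to each of them and choose a diagonal sequence. The converse is
immediate.
\end{proof}

\begin{remark}[Finite measures]
Let $\nu$ have finite mass, and drop the requirement $u_j\leq\varphi$. In the proof of (1),
use the maximal functions of Theorem~\ref{thm:maximal} in place of the $v_j$, and choose
$\mu_j$ with $\mu_j(\Omega)\to\nu(\Omega)$. Then $\MA(U_j)=\mu_j$, and by (F5) truncation at
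a large level preserves the total mass. Thus $\MA(u_j)\to\nu$ against all bounded continuous
functions.
\end{remark}

\subsection{An obstruction to smooth approximation}
The next example uses a subharmonic function with a dense set of poles. This device is
familiar from the counterexamples of Sibony \cite{Sibony} and Forn\ae ss (see \cite{FS}).

\begin{example}[A bounded pseudoconvex domain]\label{ex:smooth}
Let $(b_j)$ be dense in the unit disc $\D$, and let
$s(z)=\sum_{j\geq1}2^{-j}\log(|z-b_j|/2)$, a negative subharmonic function on $\D$. Put
\[
 \Omega=\{(z,w)\in\D^2:e^{s(z)}<|w|\},\qquad \varphi(z,w)=e^{s(z)}/|w|.
\]
The set $\Omega$ is a sublevel set of the psh function $s(z)-\log|w|$ on
$\D\times(\D\setminus\{0\})$, so it is open and pseudoconvex. It is connected because its
fibers over $\D$ are nonempty and connected. The function $\varphi$ is psh, and
$0\leq\varphi<1$.

Let $u$ be bounded, continuous and psh on $\Omega$, and let $m_u(z,r)$ be its mean over
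$\{z\}\times\{|w|=r\}$. The fiber over $b_j$ is the punctured disc, and $u(b_j,\cdot)$
extends subharmonically across $0$. So $m_u(b_j,r)$ is nondecreasing in $r$. By continuity,
\[
 m_u(z,r)\leq m_u(z,r')\qquad\text{whenever }e^{s(z)}<r<r'<1.
\]
An $L^1_{\loc}$ limit of such functions satisfies this inequality for almost every
$(z,r,r')$. But $m_\varphi(z,r)=e^{s(z)}/r$ is strictly decreasing in $r$ for almost every
$z$. Hence $\varphi$ is not an $L^1_{\loc}$ limit of bounded continuous psh functions. The
product with $\D^{n-2}$ gives an example in every dimension.
\end{example}

\section{General domains: pasting and rigidity}\label{sec:general}

We now drop the assumption that $\Omega$ is bounded.

\subsection{Pasting along a bounded sublevel set}
The pasting is that of \cite[Section~6]{Qin}. Since Theorem~\ref{thm:classification} holds
on every bounded domain, the sublevel set need not be relatively compact in $\Omega$. This is
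what removes the need for pseudoconvexity.

\begin{proof}[Proof of Theorem~\ref{thm:general}, parts \textup{(1)} and \textup{(2)}]
As $\max\{\varphi,-N\}\to\varphi$ in $L^1_{\loc}$, we may assume that $\varphi$ is bounded
below. Let $K\subset\Omega$ be compact and connected. In case (1), put
$h=\max\{\varphi,|z|^2\}-c$, with $c$ so large that $h<0$ on $K$. In case (2), use the given
function $h$. Let $D$ be the component of the open set $\{h<1\}$ that contains $K$. It is a
bounded domain on which $\varphi$ is bounded.

Let $u$ be bounded and psh on $D$. By upper semicontinuity, $h$ is less than a negative
constant near $K$. Choose $\Lambda>0$ so large that $\Lambda\geq\sup_Du$ and
$\Lambda h<\inf_Du$ near $K$. Since $h\geq1$ on $\Omega\cap\partial D$, (F6) shows that
\[
 \tilde u=\begin{cases}\max\{u,\Lambda h\}&\text{on }D,\\
 \Lambda h&\text{on }\Omega\setminus D\end{cases}
\]
is psh on $\Omega$. It is locally bounded, bounded in case (2), and equal to $u$ near $K$.

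Apply this to the functions given by Theorem~\ref{thm:classification} for $\varphi|_D$ and
$\nu|_D$. Letting $K$ exhaust $\Omega$, a diagonal choice gives $u_j\to\varphi$ in
$L^1_{\loc}(\Omega)$ with $\MA(u_j)\to\nu$. The assertion on cluster sets follows as in
Section~\ref{sec:classification}.
\end{proof}

\subsection{A domain on which mass can be neither created nor removed}
A bounded psh function is constant on each affine subspace contained in its domain. This
Liouville property underlies many examples of cores of unbounded domains \cite{HST}. We use a
dense family of hyperplanes to force a lower bound on all bounded psh functions outside a ball.

\begin{proof}[Proof of Theorem~\ref{thm:general}, part \textup{(3)}]
Choose a dense sequence $(\xi_j)$ in $\B$ with no term on the $z_1$-axis, and put
$L_j=\{z:\langle z,\xi_j\rangle=1\}$. The coordinate $z_1$ takes every value on each hyperplane
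$L_j$. Since $\xi_j/|\xi_j|^2\in L_j$, the union of the $L_j$ is dense in
$\C^n\setminus\overline\B$. Choose $c_j>0$ with $\sum_jc_j<\infty$ and
$\sum_jc_j\log(1-|\xi_j|)\geq-\frac12$. Then
\[
 \gamma(z)=|z|^2+\sum_jc_j\log|1-\langle z,\xi_j\rangle|
\]
is psh on $\C^n$. It satisfies $\gamma(0)=0$, $\gamma\geq|z|^2-\frac12$ on $\overline\B$, and
$\gamma=-\infty$ on every $L_j$.

Let $\Pi=\{\operatorname{Re}z_1>2\}$, and let $\Omega$ be the component of the open set
\[
 B(0,2)\cup\{\gamma<\tfrac12\}\cup\Pi
\]
that contains $\Pi$. It contains every $L_j$, and hence also $B(0,2)$. Define
\[
 \varphi=\begin{cases}
 \gamma&\text{on }\overline\B,\\
 \max\{\gamma,\frac12\}&\text{on }B(0,2)\setminus\overline\B,\\
 \frac12&\text{on }\Omega\setminus B(0,2).
 \end{cases}
\]
As $\gamma\geq\frac12$ on $\partial\B$, (F6) shows that $\varphi$ is psh on $B(0,2)$. It equals
$\frac12$ on the open sets $\Pi$ and $\Omega\cap\{\gamma<\frac12\}\setminus\overline\B$, which
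cover the rest of $\Omega$. So $\varphi$ is psh on $\Omega$, and it is bounded.

Let $u$ be any bounded psh function on $\Omega$. It is constant on each $L_j$ and on each
hyperplane $\{z_1=a\}\subset\Pi$. All the latter meet $L_1$, so $u$ equals a constant $c(u)$ on
$\Pi$. Every $L_j$ meets $\Pi$, so $u=c(u)$ on every $L_j$. Density and upper semicontinuity now
give
\begin{equation}\label{eq:pinning}
 u\geq c(u)\quad\text{on }\Omega\setminus\overline\B.
\end{equation}
Since $\Pi$ is open, $c(u)$ is continuous under $L^1_{\loc}$ convergence.

Suppose that bounded psh functions $u_j$ tend to $0$ in $L^1_{\loc}(\Omega)$. Then
$c(u_j)\to0$. With the submean inequality, this shows that $w_j=\max\{u_j,c(u_j)\}$ tends to zero
locally uniformly, so $\MA(w_j)\to0$. By \eqref{eq:pinning}, $w_j=u_j$ off $\overline\B$. For every
nonnegative $\chi\in C_c^\infty(\Omega)$ equal to one near $\overline\B$, (F5) gives
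\[
 \int\chi\MA(u_j)=\int\chi\MA(w_j)\longrightarrow0.
\]
Therefore $\mathscr R_b(\Omega,0)=\{0\}$.

Suppose instead that $u_j\to\varphi$, so that $c(u_j)\to\frac12$. By \eqref{eq:pinning},
Lemma~\ref{lem:comparison} applies on $B(0,2)$ with $v=u_j$, $w=c(u_j)$, $L=\overline\B$ and
$s=\frac18$. It yields
\[
 32^n\,\MA(u_j)(\overline\B)\geq\int_{B(0,2)\cap\{u_j<c(u_j)-1/8\}}\beta^n.
\]
We have $\varphi<\frac14$ on a ball $B'\subset\B$ centered at $0$, and $u_j\to\varphi$ in measure on
$B'$. The lower limit of the right side is thus at least $\int_{B'}\beta^n>0$. Hence $\MA(u_j)$ does
not tend to zero, and $0\notin\mathscr R_b(\Omega,\varphi)$.
\end{proof}

\section{Further questions}\label{sec:questions}

The barrier in Proposition~\ref{prop:erasure} becomes deeper as $k$ grows, so our approximants
need not have a common lower bound. Bedford's question with a common bound has a different answer:
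for instance, the measures must then tend to zero when $\varphi=0$ \cite[Section~7]{Qin}. We do not
treat that problem.

Without a common bound, the only case left open here is that of globally bounded approximants on
unbounded domains. Theorem~\ref{thm:general}(3) rules out an answer independent of $\varphi$ in
general, but we know no pseudoconvex example of this kind.

\begin{question}
Let $\Omega\subset\C^n$ be an unbounded pseudoconvex domain. Is every bounded psh function on
$\Omega$ an $L^1_{\loc}$ limit of bounded maximal psh functions?
\end{question}

\end{document}
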